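\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bP}{\mathbf P}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\prj}{\mathrm{pr}}
\newcommand{\Ch}{\mathrm{Ch}}

\begin{document}

\title{Wild ramification along divisorial valuations\\ and the characteristic cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a locally constant \'etale sheaf on the complement of a divisor in a smooth variety of positive characteristic. To each divisorial valuation we attach a cycle on the cotangent bundle, extending T.~Saito's construction for the components of the boundary. Without any hypothesis on the divisor, the rank or the ramification, we prove that the sum of these cycles is finite and bounded by the characteristic cycle, and we give a necessary and sufficient condition for equality along each component.

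Equality holds for sheaves that are additive on dilatations. This condition is weaker than totally wild non-degenerate ramification and allows components over points of any codimension. An example shows that the characteristic forms do not determine the characteristic cycle of an arbitrary sheaf.
\end{abstract}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $X$ is a connected smooth $k$-scheme of dimension $d\geq1$. We denote by $j\colon U\to X$ the complement of a divisor $D$, with arbitrary singularities. We fix a finite field $\Lambda$ of characteristic $\ell\ne p$, a non-trivial character $\mathbf F_p\to\Lambda^\times$ and a locally constant constructible sheaf $\cF$ of $\Lambda$-modules on $U$.

When $D$ has simple normal crossings and the ramification is non-degenerate, Saito derives an additive structure on a dilatation of $X\times X$ from a groupoid \cite[Theorem 2.14]{S1} and turns it into a cycle $\mathrm{Char}(\cF)$ on $T^*X$ \cite[Definition 3.5]{S1}. Its wild part consists of the lines spanned by the characteristic forms along the components of $D$, weighted by the slopes. The singular support $SS$ and the characteristic cycle $CC$ of an arbitrary constructible complex were later constructed by Beilinson \cite{Bei} and Saito \cite{S2}, and a microlocal construction is given by Saito, Xiong and Yang \cite{SXY}. These constructions do not express the multiplicities through the ramification of $\cF$. Such an expression is known for strongly non-degenerate ramification \cite[Theorem 7.14]{S2}, hence outside a subset of codimension $2$. In rank $1$, Yatagawa, building on Kato \cite{Ka}, obtains one on surfaces \cite{Y1} and, for clean ramification satisfying a further condition, outside codimension $3$ \cite{Y2}.

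We reach the higher codimensions by applying Saito's recipe to every divisorial valuation $v$ centered on $D$, always measuring the ramification with dilatations of $X$ itself. This gives effective cycles $L_v(\cF)$ in Definition \ref{dfL}. The main result, Theorem \ref{thmmain}, concerns the formula
\[
(-1)^dCC(j_!\cF)=\rk\cF\cdot[T^*_XX]+\sum_vL_v(\cF).\tag{$*$}
\]
For every $\cF$, the sum is finite and the inequality $\geq$ holds. It even holds with $j_!\cF[d]$ replaced by any perverse extension. Equality along a component is equivalent to the vanishing of certain higher cohomology groups of dilatations. The formula $(*)$ holds whenever $\cF$ is \emph{additive} in the sense of Definition \ref{dfadd}.

A totally wildly ramified sheaf with non-degenerate ramification is additive by Proposition \ref{prnd}, and $(*)$ then reduces to Saito's formula. Example \ref{exAS} computes the whole characteristic cycle for a class of additive sheaves of arbitrary rank and dimension whose ramification is in general degenerate.

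One would like $(*)$ for every totally wildly ramified sheaf. This is false. In Example \ref{exno} two such sheaves have the same characteristic forms at all valuations and different characteristic cycles, so no other formula in these data can hold either. We do not compute the difference between the two sides of $(*)$ when it is non-zero, and we do not know whether $(*)$ implies additivity.

The proof is a stationary phase argument on Berkovich spaces. Lemma \ref{lmMil} rewrites the Milnor formula as the dimension of the cohomology of an open polydisc. It is a form of Laumon's stationary phase \cite{La}, cf.\ \cite{Fu}. For a generic phase, the stationary points fill open polydiscs indexed by divisorial valuations (Proposition \ref{prst}). The contribution of each is given by an index formula (Proposition \ref{prind}), whose proof adapts the computation of the characteristic class in \cite[Proposition 3.18]{S1} and is related to the construction in \cite{SXY}. The use of Artin--Schreier sheaves on analytic spaces goes back to Ramero \cite{Ra}, and the notion of an additive sheaf on a vector bundle is taken from \cite{AS}. The shape of $(*)$ is suggested by the description of characteristic cycles as limits of graphs of differentials in characteristic $0$ \cite{Gi}.

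\tableofcontents

\section{Preliminaries}

\subsection{Balls and Artin--Schreier sheaves}

A \emph{valued field} will mean an algebraically closed extension $K$ of $k$, complete for a non-trivial non-archimedean absolute value that is trivial on $k$. We freely replace an absolute value by a positive power. A geometric point of an analytic space is a point with values in a valued field.

We use the \'etale cohomology of \cite{Be1}, with torsion coefficients prime to $p$, and omit Tate twists. The stalks of $Rf_!$ are the compactly supported cohomology of the geometric fibers, and $Rf_!=Rf_*$ if $f$ is proper as a map of topological spaces \cite[\S5]{Be1}. We also use the trace map, Poincar\'e duality, the comparison theorem for $Rj_*$, invariance under extension of valued fields, base change and the K\"unneth formula \cite[\S7]{Be1}.

Let $\cL(f)$ be the Artin--Schreier sheaf of a function $f$. We have $\cL(f^p)\simeq\cL(f)$, and $\cL(f)$ is constant if $|f|<1$ everywhere. Let $\bB[\rho]$ and $\bB(\rho)$ be the closed and open polydiscs of radius $\rho$ about $0$ in $\bA^d$, with coordinates $u=(u_i)$. Vectors and covectors carry the maximum norm.

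\begin{lm}\label{lmav}
{\rm 1.} Let $W\subset\bA^d$ be an open subset or a closed polydisc, stable under translation by $\bB[\rho]$. Let $\prj,a\colon W\times\bB[\rho]\to W$ be the projection and the addition. For a sheaf $\cQ$ on $W$, put $T_\rho\cQ=R\prj_*a^*\cQ$. Its stalk at $x$ is $R\Gamma(x+\bB[\rho],\cQ)$, and there are compatible isomorphisms
\[
R\Gamma_c(W,\cQ)\simeq R\Gamma_c(W,T_\rho\cQ),\qquad
R\Gamma(W,\cQ)\simeq R\Gamma(W,T_\rho\cQ).
\]

{\rm 2.} For a covector $\omega$, the sheaf $\cL(\omega\cdot u)$ on $\bB[\rho]$ is constant if $|\omega|\rho<1$ and has no cohomology if $|\omega|\rho\geq1$. If $|\omega|\rho>1$, then both $R\Gamma$ and $R\Gamma_c$ of this sheaf on $\bB(\rho)$ vanish.

{\rm 3.} Let $x$ be a geometric point of an analytic space $V$. Let $\cH$ be a locally constant sheaf on an open subset of $V\times\bA^d$ containing the image of $x\times\bB[\rho]$. Every section of $\cH$ on $x\times\bB[\rho]$ extends to $V'\times\bB[\rho']$ for some $\rho'>\rho$ and some \'etale neighborhood $V'$ of $x$.
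\end{lm}

\begin{proof}
1. The map $\prj$ is topologically proper, which gives the stalks. The automorphism $(x,u)\mapsto(x+u,u)$ turns $a$ into $\prj$. As a closed polydisc has the cohomology of a point, $\cQ\to Ra_*a^*\cQ$ is an isomorphism. Thus both sides compute the cohomology of $a^*\cQ$.

2. The first case is clear. If $|\omega|\rho=1$, the sheaf extends to the smooth formal model of $\bB[\rho]$. Its cohomology is that of a non-trivial linear Artin--Schreier sheaf on the affine space over the residue field, and is zero. The other cases follow by applying 1 with the radius $1/|\omega|$.

3. The section extends to a neighborhood of $x\times\bB[\rho]$ in the geometric fiber \cite[\S4.3]{Be1}, hence to some $x\times\bB[\rho']$. It then extends to an \'etale neighborhood by the description of the stalks of $\prj_*$.
\end{proof}

A \emph{valued point} of $X$ is a point $x\in X(\cO_K)$. Its reduction is denoted by $\bar x$. If $t=(t_1,\dots,t_d)$ are \'etale coordinates near $\bar x$, then $u=t-t(x)$ identifies the tube $]\bar x[\ \subset X_K^{\rm an}$ with $\bB(1)$. For $\rho<1$, let $B[x,\rho]$ and $B(x,\rho)$ be the images of $\bB[\rho]$ and $\bB(\rho)$. They do not depend on $t$. The ball $B[x,|s|]$ is the generic fiber of the formal completion of the dilatation of $X_{\cO_K}$ along the section $x$ and the divisor $(s)$, in the sense of \cite[\S1.3]{S1}.

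\subsection{Vanishing cycles and the cohomology of a tube}\label{ssMil}

For a perverse sheaf $\cK$ on $X$, the cycle $CC(\cK)$ is effective and its support is $SS(\cK)$ \cite[Proposition 5.14]{S2}. Suppose that, near a closed point $x_0$, the differential of a function $h$ meets $SS(\cK)$ at most at $x_0$. The Milnor formula \cite[Theorem 5.9]{S2} states
\begin{equation}\label{eqMil}
-\dim\mathrm{tot}\,\phi_{x_0}(\cK,h)=(CC(\cK),dh)_{x_0}.
\end{equation}
Both $SS$ and $CC$ are preserved by duality and by extension of the algebraically closed base field.

Let $k'$ be an algebraically closed extension of $k$, and let $K_s$ be the completion of an algebraic closure of $k'((s))$.

\begin{lm}\label{lmMil}
Let $\cK,h,x_0$ be as above on $X_{k'}$, and let $\cB$ be the tube of $x_0$ over $K_s$. Then $R\Gamma(\cB,\cK\otimes\cL(-h/s))$ is concentrated in degree $0$ and has dimension $(CC(\cK),dh)_{x_0}$. If $\cK=j_!\cF[d]$, the same holds for $R\Gamma_c$.
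\end{lm}

\begin{proof}
We may assume $h(x_0)=0$. Let $T$ and $S$ be the strict localizations at $0$ of the affine lines with coordinates $\tau$ and $s$, and let $\bar\eta$ be a geometric generic point of $S$. By \cite[Corollary 3.5]{Be2}, our complex is the stalk at $x_0$ of the nearby cycles of $\cK\otimes\cL(-h/s)$ for $X\times S\to S$.

Let $\mathcal N$ be the direct image of $\cK$ by $h\colon X_{(x_0)}\to T$. Nearby cycles over a regular base of dimension $1$ commute with every base change \cite[Th\'eor\`eme 2.1]{Or}. Hence the stalk equals
\[
R\Gamma\bigl((T\times S)_{(0,0)}\times_S\bar\eta,\ \mathcal N\otimes\cL(-\tau/s)\bigr).
\]
This functor of $\mathcal N$ kills constant complexes, by Lemma \ref{lmav}.2 and the same comparison. We may therefore replace $\mathcal N$ by the extension by zero of $\phi_{x_0}(\cK,h)$ from the generic point of $T$.

The complex $\phi(\cK,h)[-1]$ is perverse \cite[Corollaire 4.6]{Il} and locally supported at $x_0$, so $\phi_{x_0}(\cK,h)$ lies in degree $-1$. On a representation extended by zero, the functor above is concentrated in degree $1$ and gives the local Fourier transform $F^{(0,\infty')}$, whose dimension is the total dimension of the representation \cite[(2.4.2), (2.4.3)]{La}. (The proof there applies to finite coefficients.) We conclude by (\ref{eqMil}).

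The last assertion follows by Poincar\'e duality on $\cB\cap U^{\rm an}$ from the first one, applied to $Rj_*\cF^\vee[d]$ and $-h$.
\end{proof}

\subsection{A local index formula}

\begin{pr}\label{prind}
Let $q$ be a power of $p$ and let $|s|<\rho<|s|^{1/2}$. Let $A$ be a connected open subset of the analytic affine space $\bA^d$ over $K_s$, stable under translation by $\bB[\rho]$, and let $\Theta=(\Theta_i)\colon A\to\bB(1)$ be finite and flat. Let $\cG$ be a locally constant sheaf on $A$ of finite rank whose monodromy group is a finite $p$-group. Assume that on $A\times\bB[\rho]$ there is an isomorphism
\begin{equation}\label{eqlin}
a^*\cG\simeq\prj^*\cG\otimes\cL\Bigl(\sum_i\Theta_i\cdot(u_i/s)^q\Bigr).
\end{equation}

{\rm 1.} The map $R\Gamma_c(A,\cG)\to R\Gamma(A,\cG)$ is an isomorphism.

{\rm 2.} If this complex is concentrated in degree $d$ and has finite dimension $N$, then
\[
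N=\rk\cG\cdot\deg\Theta/q^d.
\]
\end{pr}

\begin{proof}
1. By (\ref{eqlin}) and Lemma \ref{lmav}.2, the complex $T_\rho\cG$ is supported on the compact set $\Theta^{-1}(\bB[(|s|/\rho)^q])$. Apply Lemma \ref{lmav}.1.

2. We prove the equality modulo $\ell^n$ for every $n$. Put $R=W_n(\Lambda)$. Representations of a $p$-group lift to $R$, uniquely up to isomorphism. We lift $\cG$, $\cL$ and (\ref{eqlin}) to $R$, keeping the notation, and normalize (\ref{eqlin}) to be the identity on $u=0$. By d\'evissage and duality, $R\Gamma_c(A,\cG)=R\Gamma(A,\cG)$ and $R\Gamma_c(A,\cG^\vee)$ are dual free modules of rank $N$ placed in degree $d$.

Let $V$ be an analytic space and let $\cH$ be a locally constant sheaf of free $R$-modules on $V\times\bB(\rho)$, with restriction $\cH_0$ to $u=0$. The class of the origin in $H^{2d}_{\{0\}}(\bB(\rho),R)$ and the restriction to $u=0$ give maps
\begin{equation}\label{eqGys}
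\cH_0\to R\prj_!\cH[2d]\to\cH_0[2d].
\end{equation}
They commute with base change in $V$ and with tensor product by sheaves coming from $V$.

First take $V=\bB(1)$ with coordinates $\xi$, and $\cH=\cL(-\sum\xi_i(u_i/s)^q)$. By Lemma \ref{lmav}.2, $R\prj_!\cH$ has compact support. So the section $1$ of $\cH_0=R$ yields, through (\ref{eqGys}), a class in $H^{2d}_c(\bB(1),R)$. Its trace $c\in R$ does not depend on $A,\Theta,\cG$.

Next take $V=A$. Embed $P=A\times\bB(\rho)$ as an open subset of $A\times A$ by $(\prj,a)$, and let $\cH$ be the restriction of $\cG\boxtimes\cG^\vee$. By (\ref{eqlin}), it is the tensor product of $\prj^*\mathcal End(\cG)$ with the pull-back by $\Theta$ of the preceding sheaf. In the same way as above, the identity of $\cG$ yields a class $\gamma\in H_c^{2d}(P,\cH)$. Since $\Theta^*$ multiplies the trace by $\deg\Theta$, the restriction of $\gamma$ to the diagonal satisfies
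\begin{equation}\label{eqtr}
\int_A\mathrm{tr}(\gamma|_A)=c\cdot\rk\cG\cdot\deg\Theta.
\end{equation}

Extend $\gamma$ by zero to $A\times A$. By the K\"unneth formula it equals $\sum_{i=1}^N\alpha_i\boxtimes\beta_i$, where $(\alpha_i)$ is a basis of $H^d_c(A,\cG)$. If we forget the support condition in the first variable, $\gamma$ becomes the product of the class of the diagonal and the identity of $\cG$. Hence, for $\alpha\in H^d(A,\cG)$, the integral of $\gamma\cup\prj_2^*\alpha$ over the second variable equals $\alpha$ in $H^d(A,\cG)$. By 1, this means that $(\beta_i)$ is the dual basis. The left side of (\ref{eqtr}) is therefore $(-1)^dN$.

It remains to find $c$. Take $A=\bB(1)$ with coordinates $t$, $\cG=\cL(\sum t_i^{p+1}/s)$ and $\Theta_i=t_i^{pq}$. The condition (\ref{eqlin}) holds since $\rho^2<|s|$. Lemma \ref{lmMil} for the constant sheaf shows that the cohomology lies in degree $d$ and that $N=p^d$. Thus $(-1)^dp^d=c\,(pq)^d$, that is, $c=(-1)^dq^{-d}$.
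\end{proof}

\section{Ramification}

\subsection{Characteristic forms at a valued point}

Let $x\in X(\cO_K)$ be a valued point. The lattice $x^*\Omega^1_X$ defines a norm on the space of covectors $x^*\Omega^1_X\otimes K$. Two non-zero covectors are called \emph{equivalent} if $|\omega-\omega'|<|\omega|$. If $|s\omega|=1$, the reduction $\overline{s\omega}$ spans a line in $T^*_{\bar x}X$. The corresponding point of the scheme $\bP(T^*X)$ of lines is the \emph{direction} of $(x,\omega)$.

\begin{df}\label{dfform}
For a covector $\omega$ with $|\omega|>1$, put
\[
H^i(x,\omega)=H^i\bigl(B[x,1/|\omega|],\ j_!\cF\otimes\cL(-\omega\cdot u)\bigr),\qquad
m(x,\omega)=\dim H^0(x,\omega).
\]
The equivalence class of $\omega$ is a \emph{characteristic form} of $\cF$ at $x$ if $m(x,\omega)>0$.
\end{df}

A change of coordinates, or the passage to an equivalent covector, changes $\omega\cdot u$ by a function of norm $<1$ on the ball. It therefore does not affect these groups. The ball is connected, so $H^0(x,\omega)=0$ if it meets $D$.

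\begin{lm}\label{lmform}
{\rm 1.} Evaluation at $x$ gives an injection $\bigoplus_\omega H^0(x,\omega)\to(j_!\cF)_x$, where $\omega$ runs through the equivalence classes. There is no characteristic form if $\bar x\in U$.

{\rm 2.} Extension of the valued field $K$ induces a bijection on the characteristic forms at $x$, and preserves their multiplicities.
\end{lm}

\begin{proof}
1. Suppose that non-zero vectors $e_\omega\in H^0(x,\omega)$ add up to $0$ in the stalk, and restrict to the smallest of the balls involved. Each $e_\omega$ is an eigenvector of its monodromy group. By Lemma \ref{lmav}.2, the characters are non-trivial and pairwise distinct for the $\omega$ of maximal norm, and trivial for the others. This is a contradiction. If $\bar x\in U$, the sheaf $\cF$ is constant on $]\bar x[$.

2. We only have to show that no new form appears over an extension $K'$. Let $\omega$ be one. Some coordinate $b$ of $\omega$ satisfies $|b-c|\geq|\omega|$ for all $c\in K$, and so $|b-c|=\max(|b|,|c|)$. For $\lambda\in k^\times$, the map $b\mapsto\lambda b$ is thus an isometric $K$-automorphism of $K(b)$. Any finite set of these automorphisms extends to embeddings of $K'$ into a common valued field. The images of $\omega$ are pairwise inequivalent characteristic forms. This contradicts 1.
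\end{proof}

\begin{df}\label{dfadd}
The sheaf $\cF$ is \emph{additive} if $\sum_\omega m(x,\omega)=\rk\cF$ for every valued point $x$ with generic point in $U$ and $\bar x\in D$.
\end{df}

\begin{pr}\label{prnd}
Assume that $D$ has simple normal crossings and that $\cF$ is totally wildly ramified with non-degenerate ramification {\rm\cite[Definition 3.1]{S1}}. Then $\cF$ is additive. Up to sign, its characteristic forms at $x$ are the values over $\bar x$ of those of {\rm\cite[Definition 2.19]{S1}}, with the same multiplicities.
\end{pr}

\begin{proof}
We use the notation of \cite{S1}. Since \'etale maps identify tubes, we may assume that $\cF$ is isoclinic of slope $R$ and is trivialized by a torsor $V\to U$ whose ramification is bounded by $R+$ and non-degenerate. Lift $x$ to $\widetilde X^{(M)}$ and let $s$ be an equation of $x^*R$. By \cite[Lemmas 2.6, 2.8]{S1}, the pull-back of $P_1^{(R,M)}$ by $x$ has as formal completion an affine space with generic fiber $B[x,|s|]\subset U^{\rm an}$.

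The closed fiber of the pull-back of the \'etale scheme $W_1^{(R,M)}$ contains the fiber of $E^{(R)0}$ as an open subscheme. This is a finite \'etale isogeny over the affine space, whose kernel is an $\mathbf F_p$-vector space \cite[Proposition 2.16, Definition 2.17]{S1}. Completing along it, we get a finite \'etale covering of $B[x,|s|]$ that trivializes $V$. So $\cF$ is, on this ball, a sum of sheaves $\cL(\xi\cdot u/s)$, where $\pm\xi$ is the characteristic form of a character of the kernel. The multiplicity of the trivial character is locally constant on the boundary \cite[Lemma 3.3]{S1} and vanishes at its generic points. Hence every $\xi$ is non-zero.
\end{proof}

\subsection{The additive structure along a divisorial valuation}

Let $v$ be a divisorial valuation of $k(X)$ centered on $D$, with uniformizer $\pi$ and residue field $\kappa(v)$. We realize it on a smooth affine scheme $X'$, birational over $X$, such that $E=\{\pi=0\}$ is smooth and irreducible and $X'\setminus E\to U$ is an open immersion. Let $K_v$ be a completed algebraic closure of the completion of $k(X)$, and let $x_v\in X(\cO_{K_v})$ be the tautological point.

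For small radii, additivity at $x_v$ needs no hypothesis on $\cF$. Consider the following condition on a radius $\rho<1$ in $|K_v^\times|$:
\begin{equation}\label{eqgen}
|f-f(x_v)|<|f(x_v)|\ \text{ on }B[x_v,\rho]\ \text{ for every }f\in k(X)^\times.
\end{equation}
It holds once $\pi$ and a finite set of generators of $\cO(X')$ vary by less than $|\pi|$ on the ball, hence for all small $\rho$. If $v$ is the valuation of a component of $D$, it holds for $\rho=|\pi|^r$ with $r>1$, which is the range of \cite[\S2.5]{S1}. The next result extends the additive structure obtained there to every $v$. It is not needed for Theorem \ref{thmmain}.

\begin{pr}\label{prdiv}
Under {\rm(\ref{eqgen})}, we have
\[
H^0(B(x_v,\rho),\cF)=H^0(B[x_v,\rho],\cF)\oplus\bigoplus_{|\omega|=1/\rho}H^0(x_v,\omega).
\]
\end{pr}

\begin{proof}
The left side is a subrepresentation of the stalk for the Galois group at $v$. It defines a locally constant subsheaf of $\cF$ near the point $v$ of $U^{\rm an}$ \cite[\S3.4]{Be1}. By (\ref{eqgen}), the whole ball $B=B[x_v,\rho]$ lies over this point. We obtain a locally constant subsheaf $\cF'\subset\cF|_B$ whose stalk at any $x'$ is $H^0(B(x',\rho),\cF)$.

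The Galois covering of $B$ defined by the monodromy of $\cF'$ splits over each residue class. Formal fibers of an affinoid are connected \cite{Bo}, so each closed fiber of the reduction of this covering has as many points as the degree. The reduction is therefore \'etale, and $\cF'$ comes from a locally constant sheaf $\bar\cF'$ on the reduction $\bA^d$ of $B$.

A geometric point $x'\in B(K)$ defines a second isometric embedding of $k(X)$ in $K$. By (\ref{eqgen}), it extends to an embedding $\iota\colon K_v\to K$ with $|\iota(b)-b|<|b|$ for all $b\neq0$. Indeed, we can correct any extension by an element of the Galois group, first on the residue field and then on the roots of $\pi$. Base change by $\iota$ shows that $\bar\cF'$ is isomorphic to its translate by the reduction of $x'$. A translation invariant sheaf has a Fourier transform with finite support \cite[\S3]{AS}. Hence $\bar\cF'$ is a sum of linear Artin--Schreier sheaves, as asserted.
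\end{proof}

\subsection{Acyclicity for additive sheaves}\label{ssacy}

In this subsection $X$ is affine with \'etale coordinates $t$, and $D$ is defined by a function $g$. Let $k'$ and $K_s$ be as in \S\ref{ssMil}. Let $h$ be a function on $X_{k'}$ and let $\cB$ be the tube of a point $x_0\in X(k')$. On $\cB$ we put
\[
\cG=j_!\cF\otimes\cL(-h/s),\qquad \cG^\rho=\cH^0(T_\rho\cG)\quad(\rho\leq|s|).
\]
Restriction to the centers of the balls makes $(\cG^\rho)$ a decreasing family of subsheaves of $\cG$. On $B[x,\rho]$ with $\rho^2<|s|$, we have $\cL(h/s)\simeq\cL(dh(x)\cdot u/s)$. In particular, if $dh(x_0)\ne0$, then
\begin{equation}\label{eqstalk}
\cH^i(T_{|s|}\cG)_x\simeq H^i(x,dh(x)/s).
\end{equation}

\begin{pr}\label{pracy}
If $\cF$ is additive, then $R\Gamma_c(\cB,\cG/\cG^{|s|})=0$.
\end{pr}

\begin{proof}
By passing to the inductive limit, it suffices to prove this on $\cB_\varepsilon=\cB\cap\{|g|>\varepsilon\}$ for each $\varepsilon>0$. Let $\mathcal X_\varepsilon$ be the compact domain $|g|\geq\varepsilon$ in the generic fiber of the formal completion of $X$ over $\cO_{K_s}$.

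Let $x$ be a geometric point of $\mathcal X_\varepsilon$. There are a basis $(e_i)$ of $\cF_x$ and covectors $\omega_i$ such that $e_i$ extends to a section of $j_!\cF\otimes\cL(-\omega_i\cdot u)$ on the closed ball of radius $\min(|s|,1/|\omega_i|)$. If $\bar x\in U$, we take $\omega_i=0$. Otherwise this follows from additivity. By Lemma \ref{lmform}.2 and the density of a separable closure in its completion, we may take the $\omega_i$ to be the values of $1$-forms on an \'etale neighborhood of $x$. Lemma \ref{lmav}.3 extends the sections to nearby points and to larger radii. By compactness, there is thus a number $\theta>1$ such that, at all geometric points of $\mathcal X_\varepsilon$, we can choose the $\omega_i$ uniformly bounded and the radii equal to $\theta\min(|s|,1/|\omega_i|)$.

For $x$ in $\cB_\varepsilon$, put $\omega_i'=\omega_i-dh(x)/s$ and regard $(e_i)$ as a basis of $\cG_x$. Since $|\omega_i|\leq\max(|\omega'_i|,1/|s|)$, we obtain the following:
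\begin{equation}\label{eqext}
e_i\text{ extends to }\cL(\omega_i'\cdot u)\to\cG\text{ on }B[x,\rho]
\quad\text{if }\rho\leq|s|\text{ and }|\omega'_i|\rho\leq\theta.
\end{equation}
It follows that $\cG^\rho_x$ is spanned by the $e_i$ with $|\omega_i'|\rho<1$. These vectors clearly belong to it. Conversely, consider a non-zero combination of the others, and let $\lambda\geq1/\rho$ be the largest $|\omega'_i|$ that occurs. On $B[x,1/\lambda]$ its terms are eigenvectors of the monodromy, and one of the characters is non-trivial. So it does not extend to a section.

Hence $\cG^\rho=\cG$ on $\cB_\varepsilon$ for small $\rho$. It suffices to treat the extension by zero $\cQ$ of $(\cG^\rho/\cG^{\rho'})|_{\cB_\varepsilon}$ to $\cB$, for $\rho<\rho'\leq\min(\theta\rho,|s|)$. By Lemma \ref{lmav}.1, we need only show that $\cQ$ has no cohomology on any ball $B=B[x,\rho']$.

We may assume $\cQ_x\neq0$. Then some $e_i$ extends to $B$ by (\ref{eqext}). So $g$ has no zero on $B$, its norm is constant, and $B\subset\cB_\varepsilon$. Again by (\ref{eqext}), we have an injection
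\[
\bigoplus_{|\omega'_i|\rho<1}\cL(\omega'_i\cdot u)\to\cG^\rho|_B
\]
that is bijective at $x$. The same applies to any other center of $B$. Thus the stalks of $\cG^\rho|_B$ have constant dimension, and the injection is an isomorphism. The subsheaf $\cG^{\rho'}|_B$ is the sum of the constant summands. The others have no cohomology by Lemma \ref{lmav}.2.
\end{proof}

\section{Characteristic cycles}

\subsection{The cycle of a divisorial valuation}

If two subfields $F_1,F_2$ of a field have a common finite extension $N$, we write $[F_1:F_2]=[N:F_2]/[N:F_1]$. This rational number does not depend on $N$. We define $[F_1:F_2]_i$ in the same way with inseparable degrees.

\begin{df}\label{dfL}
Let $v$ be a divisorial valuation centered on $D$, and let $\omega$ be a characteristic form of $\cF$ at $x_v$. Its \emph{slope} is the rational number $r(\omega)>0$ with $|\omega|=|\pi|^{-r(\omega)}$. Let $c_\omega\in\bP(T^*X)$ be its direction, and let $C_\omega\subset T^*X$ be the cone over the closure of $c_\omega$. We call $\omega$ \emph{dominant} if $\dim C_\omega=d$. We put
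\[
L_v(\cF)=\sum_{\omega\ \rm dominant}m(x_v,\omega)\cdot r(\omega)\cdot[\kappa(v):\kappa(c_\omega)]\cdot[C_\omega].
\]
\end{df}

Here $\kappa(v)$ and $\kappa(c_\omega)$ are regarded as subfields of the residue field of $K_v$. Both are finitely generated of transcendence degree $d-1$ over $k$.

In the situation of Proposition \ref{prnd}, the directions lie in a subscheme of $\bP(T^*X)$ finite over $D$. So only the valuations of the components of $D$ have dominant forms. For these, $L_v(\cF)$ is the corresponding term of \cite[Definition 3.5]{S1}, by the description following that definition.

\begin{thm}\label{thmmain}
{\rm 1.} The cycle $L_v(\cF)$ is zero for all but finitely many $v$. Put
\[
\Ch(\cF)=\rk\cF\cdot[T^*_XX]+\sum_vL_v(\cF).
\]
For every perverse sheaf $\cK$ on $X$ with $\cK|_U\simeq\cF[d]$, the cycle $CC(\cK)-\Ch(\cF)$ is effective.

{\rm 2.} Let $C\subset T^*X$ be an irreducible closed conical subset of dimension $d$ other than the zero section. The following conditions are equivalent:

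{\rm (1)} The coefficients of $C$ in $(-1)^dCC(j_!\cF)$ and in $\Ch(\cF)$ are equal.

{\rm (2)} We have $H^i(x,\omega)=0$ for every $i>0$ and every $(x,\omega)$ with $|\omega|>1$ whose direction is the generic point of $\bP(C)$.

{\rm 3.} If $\cF$ is additive, then
\[
CC(j_!\cF)=(-1)^d\,\Ch(\cF),
\]
and $j_!\cF[d]\to j_{!*}(\cF[d])$ is an isomorphism.
\end{thm}

The coefficient of the zero section in $CC(\cK)$ is $\rk\cF$. So we fix $C$ as in 2 and compare its coefficients. We may shrink $X$ around the image of the generic point of $C$, and we assume that $X$ is as in \S\ref{ssacy}.

\subsection{Stationary points of a generic phase}

Let $\mathbf V$ be the affine space of polynomials of degree $\leq3$ in $t$. Let $k'$ be an algebraic closure of $k(\mathbf V)$, and let $h$ be the generic polynomial, viewed as a function on $X_{k'}$.

\begin{lm}\label{lmh}
There is a point $x_0\in X(k')$ such that $(x_0,\xi_0)=(x_0,dh(x_0))$ lies over the generic point of $C$. For every closed subset $C'\subset T^*X$ of dimension $\leq d$, the set $dh^{-1}(C'_{k'})$ is finite.
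\end{lm}

\begin{proof}
The map $X\times\mathbf V\to T^*X$, $(x,f)\mapsto df(x)$, is a bundle of affine spaces. The inverse image of $C'$ has dimension $\leq\dim\mathbf V$, which proves the second assertion. The inverse image $I$ of $C$ is irreducible of dimension $\dim\mathbf V$. It suffices to show that $I\to\mathbf V$ has a non-empty finite fiber.

Fix $(x_1,\xi_1)\in C(k)$, and let $\mathbf V_1\subset\mathbf V$ be defined by $df(x_1)=\xi_1$. If $t_i(x)\neq t_i(x_1)$, the differentials of the polynomials $(t_i-t_i(x_1))^2(t_l-t_l(x))$ vanish at $x_1$ and span $T_x^*X$. Hence the same dimension count applies to $\mathbf V_1$ outside the finite set $t^{-1}(t(x_1))$. The fiber of $I$ over a general point of $\mathbf V_1$ is therefore finite, and it contains $x_1$.
\end{proof}

We use the notation of \S\ref{ssacy} for these $h$ and $x_0$. The point $(x_0,\xi_0)$ lies on no irreducible closed subset of $T^*X$ of dimension $d$ other than $C$. Let $\Sigma\subset\cB$ be the set of points where the stalk of $\cG^{|s|}$ is non-zero. By (\ref{eqstalk}), these are the points at which $dh/s$ is a characteristic form.

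\begin{pr}\label{prst}
The set $\Sigma$ is a disjoint union of connected open subsets $A_z\subset\cB\cap U^{\rm an}$, indexed by a disjoint union of finite sets $Z_v$, where $v$ runs through the divisorial valuations centered on $D$. They have the following properties.

{\rm 1.} The restriction $\cG_z$ of $\cG^{|s|}$ to $A_z$ is a direct summand of $\cG|_{A_z}$. It satisfies the assumptions of Proposition {\rm\ref{prind}} for some $\rho_z,q_z,\Theta_z$.

{\rm 2.} For every $v$, we have
\[
\sum_{z\in Z_v}\rk\cG_z\cdot\deg\Theta_z/q_z^d=(L_v(\cF),dh)_{x_0}.
\]
\end{pr}

\begin{proof}
We first construct the sets $A_z$. Let $K_0\subset K_s$ be the completed algebraic closure of $k((s))$. Fix $v$, with $X',E,\pi$ as before, and a rational number $r>0$. Choose $\sigma\in K_0$ with $|\sigma|^r=|s|$. Let $\mathfrak Y$ be the formal completion over $\cO_{K_0}$ of the subscheme $\pi=\sigma y$ of $X'\times\mathbf G_m$. It is smooth, with closed fiber $Y=E\times\mathbf G_m$, and its generic fiber is a domain in $U^{\rm an}_{K_0}$. There is a unique point $\eta$ that reduces to the generic point of $Y$. It induces $v$ on $k(X)$, its residue field is $k(Y)=\kappa(v)(y)$, and its value group is divisible.

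For a $k$-embedding $z\colon k(Y)\to k'$, let $A_z\subset U^{\rm an}_{K_s}$ be the tube of the corresponding closed point of $Y_{k'}$. It is open, is isomorphic to an open polydisc, and lies entirely over $\eta$. A point of $A_z$ determines $(v,r,z)$, so these sets are pairwise disjoint.

By Lemma \ref{lmform}.2, the characteristic forms of norm $1/|s|$ at a geometric point over $\eta$ are those of slope $r$ at $x_v$. Let $S$ be the set of those with $C_\omega=C$. For $\omega\in S$, the reduction of $s\omega$ is a point $e_\omega$ of $T^*X$ with values in $\overline{k(Y)}$. Its coordinates $\xi_i$ in the basis $dt_i$ are products of $y^{-r}$ with elements of $\overline{\kappa(v)}$. Hence $e_\omega$ lies over the generic point of $C$, and the resulting embedding of $k(C)$ in $\overline{k(Y)}$ satisfies
\begin{equation}\label{eqdeg}
[k(Y):k(C)]=r\cdot[\kappa(v):\kappa(c_\omega)].
\end{equation}
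Call $z$ \emph{stationary} if it extends to an embedding $\iota\colon\overline{k(Y)}\to k'$ with $\iota(e_\omega)=(x_0,\xi_0)$ for some $\omega\in S$. Let $Z_v$ be the set of stationary $z$, for all $r$. The Galois group at $\eta$ permutes $S$, preserves the multiplicities, and surjects onto the Galois group of $k(Y)$. So, for a stationary $z$, we have $A_z\subset\Sigma$, and the stalks of $\cG^{|s|}$ on $A_z$ have dimension $m(x_v,\omega)$.

Conversely, let $x\in X(\cO_K)$ be a geometric point of $\Sigma$, and let $k(x)\subset K$ be the field generated by its coordinates. By Lemma \ref{lmform}.1, the absolute value is non-trivial on $k(x)$. By Lemma \ref{lmform}.2, $dh/s$ is equivalent to a covector $\omega$ defined over the completed algebraic closure of $k(x)$. Its direction is the generic point of $\bP(C)$, so the residue field of $k(x)$ has transcendence degree at least $d-1$ over $k$. Abhyankar's inequality forces $k(x)=k(X)$, and the valuation $v$ induced on it is divisorial. For $r=r(\omega)$ we have $|\pi(x)|=|\sigma|$, so $x$ lies in the generic fiber of $\mathfrak Y$. Let $z$ be its reduction in $Y$. The point $(x_0,\xi_0)$ is algebraic over $k(z)$ and generates a field of transcendence degree $d$. Therefore $z$ lies over the generic point of $Y$ and has values in $k'$. Thus $z$ is stationary and $x\in A_z$. This proves the decomposition of $\Sigma$.

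1. Fix a stationary $z$, with $\iota$ and $\omega$ as above. Choose a power $q$ of $p$ such that the $\xi_i^q$ are separable over $k(Y)$. The inertia group at $\eta$ is a pro-$p$ group, since the value group is divisible. We can therefore choose a connected affine \'etale $\mathfrak Y'\to\mathfrak Y$, with closed fiber $Y'$ and $k(Y')\subset\overline{k(Y)}$, with two properties. The $\xi_i^q$ lift to functions $\Xi_i$ on $\mathfrak Y'$, and the Galois group at the point $\eta'$ over $\eta$ acts on the stalk of $\cF$ through a $p$-group. Let $z'\in Y'(k')$ be given by $\iota$. We identify $A_z$ with its tube, which lies over $\eta'$.

The class of $\omega$ is fixed by the Galois group at $\eta'$. So $H^0(\eta',\omega)$ is a subrepresentation of the stalk, and it is a direct summand because $\ell\neq p$. This decomposition, and the covering with $p$-group that trivializes $\cF$, extend to a neighborhood of $\eta'$. Pulling back, we obtain a direct summand $\cF'$ of $\cF|_{A_z}$ with $p$-group monodromy such that $\cG_z=\cF'\otimes\cL(-h/s)$.

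By Lemma \ref{lmav}.3, there is a $\rho$ with $|s|<\rho<|s|^{1/2}$ such that every element of $H^0(\eta',\omega)$ extends to a map
\[
\cL\Bigl(\sum_i\Xi_i\cdot(u_i/s)^q\Bigr)\to\cF
\]
on the ball of radius $\rho$ about a geometric point over $\eta'$, this ball being contained in $U^{\rm an}$. Here the $\Xi_i$ are evaluated at the center. The same then holds at every geometric point $x$ of $A_z$, with the same $\rho$. Since $(\Xi_i(x)^{1/q})$ reduces to $\xi_0$, these maps show that every point of $B[x,\rho]$ lies in $\Sigma$. The ball is connected, so it lies in $A_z$. Their images are contained in $\cF'$, and generate it by comparison of ranks.

Put $\Theta_i=\Xi_i-(\partial h/\partial t_i)^q$. We have shown that $a^*\cG_z\otimes\cL(-\sum\Theta_i(u_i/s)^q)$ is constant on the geometric fibers of $\prj\colon A_z\times\bB[\rho]\to A_z$. It is therefore the pull-back of its restriction to $u=0$. This is (\ref{eqlin}).

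We now study $\Theta$. Choose a variety $Z$ mapping to $Y'$ and $C$, whose function field is the compositum $N$ of $k(Y')$ and $k(C)$. At the generic $k'$-point given by $\iota$, the two maps are flat, of local degrees $[N:k(Y')]_i$ and $[N:k(C)]_i$. The reduction of $\Theta_i$ pulls back to the same function on $Z_{k'}$ as the function $(\xi_i-\partial h/\partial t_i)^q$ on $C_{k'}$. By Lemma \ref{lmh}, these functions have an isolated common zero. So the reduction of $\Theta$ is quasi-finite at $z'$, and the map of tubes $\Theta\colon A_z\to\bB(1)$ is finite and flat, of degree equal to the local degree at $z'$. Local degrees are multiplicative and $k(Y')$ is separable over $k(Y)$. Hence
\begin{equation}\label{eqloc}
\deg\Theta/q^d=[k(Y):k(C)]_i\cdot(C,dh)_{x_0}.
\end{equation}

2. Fix $r$, and let $N$ now be a finite normal extension of $k(Y)$ over which all the $e_\omega$ are defined. For each $\omega\in S$, there are $[N:k(C)]_s$ embeddings $N\to k'$ sending $e_\omega$ to $(x_0,\xi_0)$. Each stationary $z$ has $[N:k(Y)]_s$ extensions to $N$, and each of them arises in this way from exactly one $\omega$. In particular $Z_v$ is finite. By (\ref{eqloc}), the contribution of $r$ to the sum is
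\[
\sum_{\omega\in S}m(x_v,\omega)\cdot\frac{[N:k(C)]_s\,[N:k(C)]_i}{[N:k(Y)]_s\,[N:k(Y)]_i}\cdot(C,dh)_{x_0}.
\]
The assertion follows from (\ref{eqdeg}).
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem {\rm\ref{thmmain}}]
1. Let $Z$ be a finite subset of $\coprod_vZ_v$. By Proposition \ref{prst}.1 we have maps
\begin{equation}\label{eqsum}
\bigoplus_{z\in Z}R\Gamma_c(A_z,\cG_z)[d]\to
R\Gamma(\cB,\cK\otimes\cL(-h/s))\to
\bigoplus_{z\in Z}R\Gamma(A_z,\cG_z)[d].
\end{equation}
The composition is an isomorphism by Proposition \ref{prind}.1. By Lemmas \ref{lmh} and \ref{lmMil}, the middle term lies in degree $0$ and has dimension $(CC(\cK),dh)_{x_0}$. Hence Proposition \ref{prind}.2 applies to each $A_z$, and each summand is non-zero.

It follows that $\coprod_vZ_v$ is finite, and that it is empty unless $C\subset SS(\cK)$. A perverse extension of $\cF[d]$ exists, and its singular support has finitely many components. This proves the finiteness assertion. By Proposition \ref{prst},
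\begin{equation}\label{eqdim}
(\Ch(\cF),dh)_{x_0}=\dim H^d_c(\cB,\cG^{|s|})\leq(CC(\cK),dh)_{x_0}.
\end{equation}
Dividing by $(C,dh)_{x_0}>0$ gives the inequality of the coefficients.

2. Take $\cK=j_!\cF[d]$. Both $R\Gamma_c(\cB,\cG^{|s|})$ and $R\Gamma_c(\cB,\cG)$ lie in degree $d$, and the first injects into the second by (\ref{eqsum}). Put $\cQ=\cG/\cG^{|s|}$. By (\ref{eqdim}) and Lemma \ref{lmMil}, condition (1) is equivalent to
\begin{equation}\label{eqQ}
R\Gamma_c(\cB,\cQ)=0.
\end{equation}

The sheaf $\cG^{|s|}$ is constant on each ball $B[x,|s|]$. So by (\ref{eqstalk}), the cohomology of $\cQ$ on this ball is $0$ in degree $0$ and is $H^i(x,dh(x)/s)$ in degree $i>0$. Hence (2) implies (\ref{eqQ}), by Lemma \ref{lmav}.1.

Conversely, assume (\ref{eqQ}). Let $K$ be a valued extension of $K_s$ and let $\zeta\in\bB(1)(K)$. The coefficients of $h+\zeta\cdot t$ have the same algebraically independent reductions as those of $h$. So there is an isometric $k$-embedding $K_s\to K$ that fixes $s$, sends $h$ to $h+\zeta\cdot t$, and induces the given embedding of the residue fields. Since $\cL(\zeta\cdot t/s)$ is constant on the balls of radius $|s|$, base change by this embedding turns (\ref{eqQ}) into
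\[
R\Gamma_c(\cB_K,\cQ\otimes\cL(-\zeta\cdot t/s))=0.
\]

Now fix a geometric point $x$ of $\cB$. By projecting to the second factor, we see that $\cQ\otimes\cL(-\zeta\cdot(t-t(x))/s)$ has no compactly supported cohomology on $\cB\times\bB(1)$. We project to the first factor instead. Over the complement of $B[x,|s|]$, the Artin--Schreier sheaf has no compactly supported cohomology on the fibers, by Lemma \ref{lmav}.2. Over $B[x,|s|]$, it is constant. Therefore $R\Gamma(B[x,|s|],\cQ)=0$, that is, $H^i(x,dh(x)/s)=0$ for $i>0$.

Every pair $(x,\omega)$ in (2) takes this form after an extension of its valued field $K$. Indeed, we can choose $s\in K$ such that $\overline{s\omega}$ lies over the generic point of $C$. We can then embed $k'$ in the residue field so that $(x_0,\xi_0)$ goes to $(\bar x,\overline{s\omega})$. A lifting $k'\to\cO_K$ of this embedding gives the required map $K_s\to K$. This proves (2).

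3. If $\cF$ is additive, (\ref{eqQ}) holds for every $C$ by Proposition \ref{pracy}. This gives the formula. By 1, applied to $j_{!*}(\cF[d])$, the kernel of the surjection $j_!\cF[d]\to j_{!*}(\cF[d])$ has characteristic cycle $\leq0$. Being perverse, it is zero.
\end{proof}

\subsection{Examples}

\begin{ex}\label{exAS}
Let $X$, $t$ and $g$ be as in \S\ref{ssacy}, and let $\mathcal E$ be any locally constant constructible sheaf on $U$. Let $\varphi$ be a function on $X$ with no critical point in $U$, and let $J$ be the ideal of its partial derivatives. We claim that
\[
\cF=\mathcal E\otimes\cL(f),\qquad f=\varphi/g^n,
\]
is additive for every sufficiently large multiple $n$ of $p$.

The domain $|g|=|s|$ is compact. So by Lemma \ref{lmav}.3 there is an $M$ such that $\mathcal E$ is constant on $B[x,|g(x)|^M]$ for all its points $x$. Taking $s=g(x)$, we see that this holds for every valued point with $0<|g(x)|<1$. Choose $b$ with $g^b\in J$. Since $df=d\varphi/g^n$, the radius $\rho=1/|df(x)|$ is at most $|g(x)|^{n-b}$. The Taylor coefficients of order $l$ of $f$ at $x$ have norm at most $|g(x)|^{-n-l}$. If $n>2b+2$, the terms of order $l\geq2$ therefore have norm $<1$ on $B[x,\rho]$. If moreover $n\geq M+b$, we get $m(x,df(x))=\rk\mathcal E$. This proves the claim.

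Let $\widetilde X$ be the normalized blow-up of $J$. The direction of $d\varphi$ defines a finite map $\widetilde X\to\bP(T^*X)$. So the valuations with a dominant form are those of the prime divisors $E$ of $\widetilde X$ over $D$. Let $[\mathbf L_E]$ be the push-forward to $T^*X$ of the tautological line bundle over $E$. Theorem \ref{thmmain}.3 gives
\[
CC(j_!\cF)=(-1)^d\rk\mathcal E\cdot\Bigl([T^*_XX]+\sum_E\bigl(n\,v_E(g)-v_E(J)\bigr)[\mathbf L_E]\Bigr).
\]

For instance, let $p\neq2$, $X=\bA^d$ with $d\geq2$, $g=t_1$ and $\varphi=t_1^2+\dots+t_d^2$. The cycle in parentheses is
\[
[T^*_XX]+n\,[C]+(n-1)\,[T^*_0X],
\]
where $C$ is the closure of the line bundle spanned by $d\varphi$ over $D\setminus\{0\}$. The last term comes from the blow-up of the origin.
\end{ex}

\begin{ex}\label{exno}
Let $p\neq2$, $X=\bP^1\times\bP^1$ and $U=\mathrm{Spec}\,k[w,y]$. The sheaves
\[
\cF_0=\cL(w^4y^2),\qquad \cF_1=\cL(w^4y^2+w)
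\]
are totally wildly ramified along both components of the boundary. We show that they have the same characteristic forms at every valued point $x$.

Let $\omega$ be a characteristic form of one of them, and put $\rho=1/|\omega|$. It suffices to see that $\cL(w)$ is constant on $B[x,\rho]$. This is clear if $|w(x)|\leq1$, so assume $|w(x)|>1$. The ball contains the disc $w=w(x)$, $y=y(x)+u$, $|u|\leq\rho$. On this disc, $\cL(w(x)^4u^2+bu)$ is constant for some $b$. Let $\rho_0$ be the radius at which this polynomial has norm $1$. Its reduction on $|u|\leq\rho_0$ is non-constant of degree $<p$, so the sheaf is not constant there. Thus $\rho<\rho_0\leq|w(x)|^{-2}$. On the ball we get
\[
|w-w(x)|=|w(x)|^2\,|w^{-1}-w(x)^{-1}|<1,
\]
as required.

On the other hand, the line $w=0$ contributes $1$ to each Euler characteristic. On its complement, we take $w^2y$ as a coordinate and apply the K\"unneth formula. We obtain
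\[
\chi_c(U,\cF_0)=1,\qquad\chi_c(U,\cF_1)=2.
\]
By the index formula \cite[Theorem 7.13]{S2}, we have $CC(j_!\cF_0)\neq CC(j_!\cF_1)$, although $\Ch(\cF_0)=\Ch(\cF_1)$.
\end{ex}

\end{document}
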